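\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title{The three-dimensional monomial Noether problem in characteristic two, and the classification of the negative solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the three-dimensional monomial Noether problem over every field of characteristic 2. Exactly one of the 73 groups has negative solutions, and we determine the coefficients for which they occur. These solutions stay negative over the separable closure, and we detect them by wild ramification. We then classify them, as well as the negative solutions for Yamasaki's eight groups in characteristic different from 2. Two such fields are stably isomorphic only if they are isomorphic.
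\end{abstract}

\section{Introduction}

Let $K$ be a field and $E=K(x_1,x_2,x_3)$. An action of a finite group $G\subset GL(3,\Z)$ on $E$ over $K$ is \emph{monomial} if each $(m_{ij})\in G$ sends $x_i$ to a constant multiple of $\prod_jx_j^{m_{ij}}$. Its Noether problem is \emph{affirmative} if $E^G$ is rational over $K$, and \emph{negative} otherwise. Up to conjugacy there are 73 groups $G$, labelled $(3,i,j,k)$ in \cite{cryst}.

If all the constants are 1, the problem is affirmative over every field \cite{HK,HR}. For arbitrary constants the known results assume $\ch K\ne2$, except for a few individual groups. Under this assumption Yamasaki \cite{Y} determined all negative solutions for eight groups, two of which had been treated by Saltman \cite{Saltman} and Kang \cite{Kang}. Hoshi, Kitayama and Yamasaki \cite{HKY} showed that the other groups are affirmative, leaving open one subcase of $(3,7,1,1)\simeq A_4$. We do not discuss that subcase.

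Our first result settles characteristic 2 for all 73 groups. For $a_1,\dots,a_n\in K^\times$ put
$$S(a_1,\dots,a_n)=K(x_1,\dots,x_n)^{\langle\sigma\rangle},\qquad \sigma:x_i\mapsto a_i/x_i .$$
Let $A$ be the subgroup of $K^\times/K^{\times2}$ generated by the $a_i$, and let $L=K(\sqrt{a_1},\dots,\sqrt{a_n})$. The fields $S(a_1,a_2,a_3)$ are the fixed fields for the group $(3,1,2,1)=\{\pm I\}$.

\begin{thm}\label{main}
Let $\ch K=2$. A three-dimensional monomial Noether problem is negative if and only if $G=\{\pm I\}$, $|A|=8$ and $[L:K]\ge4$. In that case the fixed field is not retract rational, even over the separable closure of $K$.
\end{thm}

For $\ch K\neq2$, Saltman's condition is $[L:K]=8$, which is then the same as $|A|=8$. Neither form is the right one in characteristic 2. For example, $S(s,t,s+t)$ is negative over $\F_2(s,t)$, although $[L:K]=4$. On the other hand every problem is affirmative if $[K:K^2]\le2$, so over all local and global fields of characteristic 2.

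Our second result compares the fixed fields with each other.

\begin{thm}\label{class}
Let $K$ be any field. If $\ch K\ne2$, exclude the group $(3,7,1,1)$. Then two fixed fields of three-dimensional monomial actions which are stably $K$-isomorphic are $K$-isomorphic.
\end{thm}

Theorems \ref{iso2} and \ref{iso0} say exactly when this happens. The closest earlier work is the stable classification of three-dimensional tori by Kunyavskii \cite{Kun} and by Hoshi and Yamasaki \cite{HY}. It overlaps with the stable part of Theorem \ref{iso0} for the types $S$, $R$, $C$, which are function fields of tori.

The two irrationality tests of \cite{Y} need a Galois extension of $K$ over which the field becomes rational. For the fields of Theorem \ref{main} there is none, so we give a different test in \S\ref{test}. Theorem \ref{main} is proved in \S\S\ref{prelim}--\ref{three}, and Theorem \ref{class} in \S\S\ref{s2}--\ref{s0}. We assume $\ch K=2$ until the end of \S\ref{s2}.

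\section{A criterion of irrationality}\label{test}

Put $\wp w=w^2+w$. In a field $\Omega$ we write $\chi\sim\chi'$ if $\chi+\chi'\in\wp\Omega$. The quaternion class $[\chi,a)$ is additive in $\chi$ and multiplicative in $a$. It vanishes if and only if $a$ is a norm from $\Omega[w]/(\wp w+\chi)$. We have
\begin{equation}\label{symb}
[ay^2,a)=0,\qquad [\nu y,\nu)=[(\nu+1)y,\nu+1)\quad(\nu\ne0,1).
\end{equation}
For the second identity, present $[\nu y,\nu)$ by $i^2=y$, $j^2=\nu$, $ij+ji=1$, and replace $j$ by $j+1$.

Let $\Omega=K(\mathbb P^N)$. We call $\chi\in\Omega$ \emph{ramified} at a prime divisor with local ring $\cO$ if $\chi\notin\cO+\wp\Omega$. If $\chi$ is nowhere ramified, then $\chi\sim k$ for some $k\in K$. This follows from purity of the branch locus, since $\mathbb P^N$ is geometrically simply connected.

The test below says that if three suitable constants are norms, then $\chi$ comes from one variable. The idea of measuring wild ramification by differentials is Kato's \cite{Kato}.

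\medskip
\noindent\underline{\bf The ramification test}

\noindent{\it Let $a_1,a_2,a_3\in K^\times$ be independent modulo squares, and suppose that $[K(\sqrt{a_1},\sqrt{a_2}):K]=4$. Let $\chi\in K(\mathbb P^N)$ be ramified somewhere, with $[\chi,a_j)=0$ for $j=1,2,3$. Then the following hold.
\begin{enumerate}
\item[(1)] $[L:K]=4$.
\item[(2)] There is an inseparable quadratic extension $K'/K$ with $\sqrt{a_1}\notin K'$, such that the reduced ramification divisor has an equation $\Phi^2$, where $\Phi$ is a form over $K'$.
\item[(3)] Choose any $b$ with $K'=K(\sqrt b)$. Write $\Phi=\Phi_0+\sqrt b\,\Phi_1$ and $\phi=\Phi_0/\Phi_1$. Then $\phi\notin K$, and there are $k\in K$ and nonzero $\psi_1,\psi_2,\psi_3$ in
$$\Psi_b=\{(k_0+k_1T)/(T^2+b)\mid k_0,k_1\in K\}$$
such that $\chi\sim a_1\psi_1(\phi)^2+k$, and $a_1\psi_1^2\sim a_2\psi_2^2\sim a_3\psi_3^2$ in $K(T)$.
\end{enumerate}}

\begin{proof}
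(1) Let $\chi$ be ramified at the irreducible form $f$, with local ring $(\cO,\m)$ and residue field $\kappa$. Congruences are modulo $\m$. The integral closure of $\cO$ in the quadratic extension defined by $\chi$ is $B=\cO\oplus\cO y$, where $y^2+\pi y+e=0$ and $\pi\ne0$. Since $\chi\sim e/\pi^2$, we have $\pi\in\m$. Thus $B/\m B$ is local and $B$ is a discrete valuation ring. An element of norm $a_j$ therefore lies in $B$, so
\begin{equation}\label{norm}
a_j=p_j^2+\pi p_jq_j+eq_j^2,\qquad p_j,q_j\in\cO .
\end{equation}
Any derivation $\partial$ of $K$ acts on $\cO$ through the coefficients of forms. It satisfies $\partial\m^2\subset\m$ and
\begin{equation}\label{der}
\partial a_j\equiv p_jq_j\,\partial\pi+q_j^2\,\partial e .
\end{equation}
If $[L:K]=8$, there are three derivations for which $(\partial_ia_j)$ is the identity matrix. But this matrix has rank at most 2 by (\ref{der}). This proves (1).

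(2) As $a_j$ is not a square, some derivation does not kill it. So $q_j$ is a unit by (\ref{der}). Replacing $y$ by $p_1+q_1y$, we may assume $e=a_1$, $p_1=0$ and $q_1=1$. Fix $\partial$ with $\partial a_1=0$ and $\partial a_2=1$, the same for all $f$. Then
\begin{equation}\label{key}
p_2q_2\,\partial\pi\equiv1,\qquad p_3q_3\equiv p_2q_2\,\partial a_3 .
\end{equation}
In particular $\pi$ is a uniformizer. Moreover $a_1\notin\kappa^2$. Indeed, if $a_1=g^2+h\pi$ with $g,h\in\cO$, then applying $\partial$ gives $h\in\m$. Every derivation of $K$ would then send $a_1$ into $\m\cap K=0$.

Let $p,q\in\kappa$ be the residues of $p_2,q_2$, so that $p^2+a_1q^2=a_2$. By (1) we can write
$$a_3=\lambda_0^2+\lambda_1^2a_1+\lambda_2^2a_2+\lambda_3^2a_1a_2,\qquad\lambda_i\in K.$$
Since $1,a_1$ are independent over $\kappa^2$, equation (\ref{norm}) gives
$$p_3\equiv\lambda_0+\lambda_2p+\lambda_3a_1q,\qquad q_3\equiv\lambda_1+\lambda_2q+\lambda_3p .$$
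Substitute these and $\partial a_3=\lambda_2^2+\lambda_3^2a_1$ into (\ref{key}). The terms in $pq$ cancel, and we get $\alpha p+\beta q=\gamma$, where
$$\alpha=\lambda_0\lambda_3+\lambda_1\lambda_2,\quad
\beta=\lambda_0\lambda_2+a_1\lambda_1\lambda_3,\quad
\gamma=\lambda_0\lambda_1+a_2\lambda_2\lambda_3 .$$

Suppose $\alpha=\beta=0$, and hence $\gamma=0$. At least two $\lambda_i$ are nonzero, because the $a_j$ are independent modulo squares. The three equations then force all four to be nonzero. The first two give $\lambda_0^2=a_1\lambda_1^2$, which is absurd.

So $(p,q)$ lies on a line over $K$, say $(p,q)=(p_0,q_0)+T(\beta,\alpha)$ with $p_0,q_0\in K$. Then
$$(\beta^2+a_1\alpha^2)T^2=a_2+p_0^2+a_1q_0^2 .$$
This determines $T$, and $T\notin K$ because $a_2\notin K^2(a_1)$. Put $K'=K(T)\subset\kappa$, so that $\sqrt{a_1}\notin K'$. We have shown that \emph{the residues of all $p_j,q_j$ lie in $K'$, and that neither $K'$ nor these residues depend on $f$.}

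As $\kappa\otimes_KK'$ is not reduced, $f$ has a square factor over $K'$. The square of a form over $K'$ is defined over $K$, so $f$ is a constant times this square. Multiplying over all ramified $f$ gives (2).

(3) The form $\Phi^2=\Phi_0^2+b\Phi_1^2$ is squarefree over $K$, so no ramified $f$ divides $\Phi_1$. At each such $f$, the function $\phi$ has residue $\sqrt b$, and $\phi^2+b$ is a uniformizer. Write $\pi=\varepsilon(\phi^2+b)$. Then $\partial\pi\equiv\varepsilon\,\partial b$, so $\varepsilon^{-1}\equiv pq\,\partial b$ by (\ref{key}). This residue is again in $K'$ and independent of $f$.

Hence there are $\psi_j,\eta_j\in\Psi_b$ such that, at all ramified $f$ simultaneously,
$$\psi_j(\phi)+\frac1{q_j\pi}\in\cO,\qquad \eta_j(\phi)+\frac{p_j}{q_j\pi}\in\cO .$$
Clearly $\psi_j\neq0$. The function $\psi_1(\phi)$ has denominator $\Phi^2$, so it has no other poles. As $\chi\sim a_1/\pi^2$, the element $\chi+a_1\psi_1(\phi)^2$ is nowhere ramified. It is therefore equivalent to a constant.

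Finally, (\ref{norm}) says that $a_1/\pi^2+a_j/(q_j\pi)^2=\wp(p_j/(q_j\pi))$. Thus $a_1\psi_1^2+a_j\psi_j^2+\wp\eta_j$ has no pole at $T^2+b$. It has no other pole and vanishes at infinity, so it is zero.
\end{proof}

\section{The problem $P(Q)$}\label{prelim}

We use two theorems which hold over every field. By Hajja \cite{Hajja}, a finite group of monomial automorphisms in two variables has a rational fixed field. By \cite[Theorem 3.1]{AHK}, if a finite group $G$ acts on $D(y)$, preserves the field $D$, and sends $y$ to elements of $Dy+D$, then $D(y)^G$ is rational over $D^G$.

\begin{lem}\label{basic}
(1) Let a finite group act on $K(y_1,y_2,y_3)$, monomially on $y_1,y_2$, and by $y_3\mapsto\alpha y_3+\beta$ with $\alpha,\beta\in K(y_1,y_2)$. Then the fixed field is rational. The same holds for a group permuting three variables.

(2) Let a field of transcendence degree $3$ be generated by four elements satisfying a quadratic equation with a smooth $K$-point. Then it is rational.
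\end{lem}

\begin{proof}
(1) Combine the two theorems. For permutations use $y_1/y_3,y_2/y_3,y_3$.

(2) Move the point to the origin. If the linear part of the equation vanishes on the generators, three of them suffice. Otherwise their ratios generate the field.
\end{proof}

For $\zeta_1,\zeta_2,\zeta_3$ with elementary symmetric functions $e_i$, put $Y=\zeta_1^2\zeta_2+\zeta_2^2\zeta_3+\zeta_3^2\zeta_1$. Let $Y'$ be its image under a transposition. Then
\begin{equation}\label{Y}
Y+Y'=e_1e_2+e_3,\qquad YY'=e_1^3e_3+e_2^3+e_3^2 .
\end{equation}
Suppose $S_3$ permutes distinct elements $\xi_1,\xi_2,\xi_3$, and take $\zeta_i=\xi_i+t$ with $t=\xi_1+\xi_2+\xi_3$. Then $e_1=0$ and $e_3\ne0$. Put
$$q=e_2=t^2+\sum_{i<j}\xi_i\xi_j,\qquad v=q/e_3,\qquad\beta=Y/e_3 .$$
Even permutations fix $\beta$ and odd ones add 1 to it, as with Berlekamp's discriminant \cite{Ber}. If $q\ne0$, then
\begin{equation}\label{beta}
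K(\xi_1,\xi_2,\xi_3)^{S_3}=K(t,q,v),\qquad \wp\beta=1+qv^2 .
\end{equation}

\noindent\underline{\bf Problem $P(Q)$.} Let $Q\ne0$ be a quadratic form in independent variables $\xi_1,\xi_2,\xi_3$, and let $D=K(\xi_1,\xi_2,\xi_3,\theta)$ with $\wp\theta=Q$. Let $\Gamma$ be a group of $K$-automorphisms of $D$ which permute the $\xi_i$ and send $\theta$ to $\theta$ or $\theta+1$. Is $D^\Gamma$ rational?

\begin{lem}\label{PQ}
$P(Q)$ is always affirmative.
\end{lem}

\begin{proof}
If some nontrivial element of $\Gamma$ fixes all $\xi_i$, then $D^\Gamma=K(\xi_1,\xi_2,\xi_3)^\Gamma$. If $\Gamma$ fixes $\theta$, it permutes the $\xi_i/\theta$, and these generate $D$ because $1+1/\theta=Q(\xi/\theta)$. Lemma \ref{basic}(1) applies in both cases.

Otherwise $\Gamma$ is $S_2$ or $S_3$, and exactly the odd permutations move $\theta$.

For $\Gamma=\langle(12)\rangle$, write $Q=k\xi_1\xi_2+Q_0(\xi_1+\xi_2,\xi_3)$. The invariant $\theta'=\theta+\xi_1/(\xi_1+\xi_2)$ satisfies
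$$\wp\theta'=Q_0+\big(k+(\xi_1+\xi_2)^{-2}\big)\xi_1\xi_2 .$$
Solving for $\xi_1\xi_2$ gives $D^\Gamma=K(\theta',\xi_1+\xi_2,\xi_3)$.

For $\Gamma=S_3$, write $Q=kt^2+k'q$. The invariant $\theta'=\theta+\beta$ satisfies $\wp\theta'=1+kt^2+(k'+v^2)q$. Solving for $q$ gives $D^\Gamma=K(\theta',t,v)$.
\end{proof}

To an involution $x\mapsto a/x$ we attach the elements
\begin{equation}\label{uw}
u=\frac{x}{x^2+a},\quad w=\frac{x^2}{x^2+a},\qquad\mbox{so that}\quad x=\frac wu,\quad\wp w=au^2 .
\end{equation}
The involution fixes $u$ and adds 1 to $w$. For $x_i\mapsto a_i/x_i$ we write $u_i,w_i$.

\section{The group $(3,1,2,1)$}

The field $F=S(a_1,\dots,a_n)$ is generated by the $u_j$ and the $w_1+w_j$. In it we have $a_1u_1^2\sim a_ju_j^2$. Let $\cF=F(s_1,\dots,s_r)$ be purely transcendental over $F$, with $r\ge0$. The quadratic extension of $\cF$ defined by $a_1u_1^2$ is the rational field $K(x,s)$.

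\begin{lem}\label{gen}
(1) For $c\in K^\times$, we have $[a_1u_1^2,c)=0$ over $\cF$ if and only if $c\in A$.

(2) In $\cF$, the element $a_1u_1^2$ is not equivalent to a constant. Nor is it equivalent to $a_1\psi(\phi)^2+k$ with $\phi\in\cF$, $k\in K$, $\psi\in\Psi_b$ and $[K(\sqrt{a_1},\sqrt b):K]=4$.
\end{lem}

\begin{proof}
(1) The element $a_j$ is the norm of $x_j$. Conversely, let $g\,\sigma(g)=c$, and factor $g$ in the $\sigma$-stable factorial ring $K[x^{\pm1},s]$. Stable primes have exponent 0, and conjugate primes have opposite exponents. So $g=\mu h/\sigma(h)$, where $\mu$ is a constant times a monomial in the $x_j$. Then $c=\mu\,\sigma(\mu)$ lies in $A$.

(2) The first claim holds because $K$ is algebraically closed in $K(x,s)$. For the second we may thus assume $\psi\ne0$ and $\phi\notin K$. If the equivalence held, $K(x,s)$ would contain $K(\phi,y)$ with $\wp y=a_1\psi(\phi)^2+k$. By L\"uroth's theorem for subfields of transcendence degree one, $K(\phi,y)$ would be rational. Its residue fields, and their subfields containing $K$, would be simple extensions of $K$.

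But $\psi(\phi)$ has a pole at any place over $\phi^2+b=0$. There $\phi$ and $y/\psi(\phi)$ have residues $\sqrt b$ and $\sqrt{a_1}$, and $K(\sqrt{a_1},\sqrt b)$ is not simple.
\end{proof}

\begin{thm}\label{3121}
If $|A|\ge8$ and $[L:K]\ge4$, then $S(a_1,\dots,a_n)$ is not retract rational, over $K$ or over its separable closure. For $n=3$ it is rational in all other cases.
\end{thm}

\begin{proof}
A separable extension changes neither $|A|$ nor $[L:K]$, so it suffices to work over $K$. Renumber so that $a_1,a_2,a_3$ satisfy the hypotheses of the ramification test.

Suppose $F$ is retract rational in Saltman's sense \cite{Sal84}. Then $F$ is the fraction field of a $K$-algebra $R$ admitting homomorphisms
$$R\xrightarrow{\ i\ }K[t_1,\dots,t_N][1/g]\xrightarrow{\ r\ }R,\qquad ri=\mathrm{id}.$$
After inverting one element, $R$ contains the $u_j$ and the $w_1+w_j$. Put $\chi=i(a_1u_1^2)$. Then $\chi\sim a_ji(u_j)^2$, so $[\chi,a_j)=0$. By the test,
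$$\chi=\chi_0+k+\wp\eta\quad\mbox{in }K(t),\qquad\mbox{where }\chi_0=0\mbox{ or }\chi_0=a_1\psi_1(\phi)^2 .$$

The local ring at $\ker r$ is regular with residue field $F$. Hence $r$ extends to a place $K(t)\to F\cup\{\infty\}$. Since $b\notin F^2$, the function $\psi_1$ is finite on $F\cup\{\infty\}$. So $\chi_0$ is finite at this place, and therefore $\eta$ is too. Applying the place to the equation contradicts Lemma \ref{gen}(2).

Now let $n=3$. If $|A|\le4$, a monomial change of variables gives $a_3=1$. Then $\sigma$ adds 1 to $1/(x_3+1)$, and Lemma \ref{basic}(1) applies.

If $|A|=8$ and $[L:K]=2$, we can rescale $x_j$ so that $a_j=a_1+\lambda_j^2$ with $\lambda_j\in K^\times$, for $j=2,3$. Put $v_j=u_1+u_j$ and $s_j=w_1+w_j+\lambda_ju_j$. By (\ref{uw}),
$$u_1=v_j+\lambda_j^{-1}(s_j^2+s_j+a_1v_j^2)\qquad(j=2,3).$$
So $F=K(s_2,v_2,s_3,v_3)$. Equating the two expressions for $u_1$ gives a quadric which is smooth at the origin, and Lemma \ref{basic}(2) applies.
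\end{proof}

\section{Groups which reduce to dimension two}

Let $M\simeq\Z^3$ be the lattice of exponents, and let $V$ be the group of diagonal matrices with entries $\pm1$ and determinant 1. The remaining groups $(3,i,j,k)$ are distributed as follows; see \cite{cryst} or the list of generators in \cite[\S2]{HKY}.
\begin{center}\small
\begin{tabular}{l|l}
property & $(i,j)$\\ \hline
a nonzero fixed vector & $(1,1),(2,1),(2,2),(3,2),(4,1),$\\
 & $(4,5),(5,1),(5,4),(6,1),(6,5)$\\
a central reflection & $(2,3),(3,3),(4,3),(4,7),$\\
 & $(6,2),(6,3),(6,6),(6,7)$\\
cyclic of order 4, no fixed vector & $(4,2)$, with $k=1,2$\\
a normal subgroup $\mathbb Q$-conjugate to $V$ & $(3,1),(4,4),(4,6),(7,1),\dots,(7,5)$\\
a normal subgroup of order 3 & $(5,2),(5,3),(5,5),(6,4)$
\end{tabular}
\end{center}

\begin{thm}\label{easy}
The problem is affirmative for the first three types in the table.
\end{thm}

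\begin{proof}
A fixed vector gives an invariant surjection $M\to\Z$. Choose $x_1,x_2$ to span its kernel, and apply Lemma \ref{basic}(1).

Let $\rho$ be a central reflection. Choose the basis so that $x_1,x_2$ span the $G$-stable lattice $M^\rho$. Since $K^\times$ has no element of order 2, $\rho$ fixes $x_1$ and $x_2$. So $E^{\langle\rho\rangle}=K(x_1,x_2,z)$ with $z=x_3+\rho x_3$. Each $g\in G$ sends $x_3$ to $\mu x_3$ or $\mu\,\rho x_3$ with $\mu\in K(x_1,x_2)$. Hence $gz=\mu z$, and Lemma \ref{basic}(1) applies.

For $(3,4,2,1)$ we may take $\sigma:x_1\mapsto a/x_2$, $x_2\mapsto x_1$, $x_3\mapsto c/x_3$. Use (\ref{uw}) with $a_1=a_2=a$, and put $y=(w_1+w_2)/(u_1+u_2)$. Then $u_1+u_2=y/(y^2+a)$, so $E^{\langle\sigma^2\rangle}=K(y,x_3,u_1)$. Here $\sigma y=a/y$ and $\sigma u_1=u_1+y/(y^2+a)$, so Lemma \ref{basic}(1) applies again.

For $(3,4,2,2)$ the action is $x_1\mapsto x_2\mapsto x_3\mapsto c/(x_1x_2x_3)$. Kang proved that its fixed field is rational in characteristic 2 \cite[Theorem 1.8]{Kang}.
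\end{proof}

\section{Groups with a normal four-group}

Suppose $V$ is normal in $G$, acting diagonally on $M\otimes\mathbb Q$. Scale the axes so that $M$ projects onto $\Z$ in each. Then $G$ consists of signed permutation matrices. Adding to a vector of $M$ one of its $V$-images shows that $2\Z^3\subset M\subset\Z^3$. Up to the order of the axes, there are four possibilities for $M$:
\begin{center}
(i) $\Z^3$,\quad (ii) $\{m_1+m_2+m_3\equiv0\}$,\quad (iii) $\{m_1\equiv m_2\}$,\quad (iv) $\{m_1\equiv m_2\equiv m_3\}$,
\end{center}
with congruences modulo 2.

\begin{thm}
The problem is affirmative for all these groups.
\end{thm}

\begin{proof}
The group $\tilde M$ of monomials with coefficients in $K^\times$ has no 2-torsion. We view $\tilde M[\frac12]$ inside the perfect closure of $E$. The idempotent $\frac14\sum_{g\in V}g$ commutes with $G$, and its kernel maps isomorphically onto $M[\frac12]$. So the perfect closure contains $y_1,y_2,y_3$ which $G$ permutes and inverts without coefficients, such that $\tilde M$ consists of the cosets $\lambda(m)y^m$ for $m\in M$. Here
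$$\lambda:M\to K^\times[\tfrac12]/K^\times$$
is a $G$-invariant homomorphism.

In cases (i)--(iii) the vectors $m-gm$, with $m\in M$ and $g\in V$, generate $2\Z^3$. So $\lambda$ kills $2\Z^3$ and extends to $\Z^3/2\Z^3$. Let $\sqrt{a_i}$, with $a_i\in K^\times$, represent its value on the $i$-th unit vector. Rename $x_i=\sqrt{a_i}\,y_i$, and put $\theta=w_1+w_2+w_3$. Then $G$ permutes the $u_i$ up to constants, and sends $\theta$ to $\theta$ or $\theta+1$. The field $E$ is generated by the $w_i$ and the $u^m$ for $m\in M$. Comparing degrees,
$$E^V=K(\theta,\ u^m\mid m\in M),\qquad\wp\theta=a_1u_1^2+a_2u_2^2+a_3u_3^2 .$$

In case (i), invariance of $\lambda$ lets us choose $a_i=a_j$ whenever $G$ maps the $i$-th axis to the $j$-th. Then $G$ permutes the $u_i$, and Lemma \ref{PQ} applies.

In case (ii), solving for $u_3^2$ gives $E^V=K(u_1/u_3,u_2/u_3,\theta)$. In case (iii), solving for $u_2^2$ gives $E^V=K(u_1/u_2,u_3,\theta)$. Lemma \ref{basic}(1) applies to both.

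In case (iv), $M$ is generated by the $V$-orbit of $(1,1,1)$. Let $\ell$ represent $\lambda(1,1,1)$, and let $z_1,\dots,z_4$ be the $V$-orbit of $\ell y_1y_2y_3$. These generate $E$, and their product is $c=\ell^4\in K$. The signed permutation group is $S_4\times\{\pm I\}$, where $S_4$ permutes the $z_j$ and $-I$ sends $z_j$ to $\ell^2/z_j$.

Let $e_i$ be the elementary symmetric functions of the $z_j$, and let $r_1,r_2,r_3$ be the conjugates of $z_1z_2+z_3z_4$. The cubic resolvent gives
$$E^V=K(e_1,e_3,r_1,r_2,r_3),\qquad\sum_{i<j}r_ir_j=e_1e_3,\qquad r_1r_2r_3=e_3^2+ce_1^2 .$$
These relations express first $e_3/e_1$ and then $e_1$ in terms of the $r_i/e_1$. So the $r_i/e_1$ generate $E^V$, as in \cite[\S3]{HKY}. If $G\subset S_4$, it permutes them and we are done.

Otherwise $d=\ell^2\in K$. The element $-I$ fixes the $r_i$ and exchanges $e_3$ with $de_1$. Put $h=e_3+de_1$, $\theta=e_3/h$ and $\xi_i=r_i/h$. Then $\xi_1\xi_2\xi_3=1/h$, so
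$$E^V=K(\xi_1,\xi_2,\xi_3,\theta),\qquad\wp\theta=d\sum_{i<j}\xi_i\xi_j .$$
This is again a problem $P(Q)$.
\end{proof}

\section{Groups with a normal subgroup of order 3}\label{three}

Let $\langle\rho\rangle$ be normal in $G$ of order 3. As a $\langle\rho\rangle$-lattice, $M$ is either $\Z[C_3]$ or $\Z[\omega]\oplus\Z$, where $\omega^2+\omega+1=0$.

On $\Z[C_3]$ and on $\Z[\omega]$, the normalizer of $\langle\rho\rangle$ is $S_3\times\{\pm1\}$. Let $x_1$ be a monomial generating this cyclic module. Put $x_2=\rho x_1$, $x_3=\rho^2x_1$ and $\tau=(23)$. An involution inducing $\tau$ multiplies $x_1$ by a constant of square 1, so it permutes the $x_i$ exactly. An involution inducing $-1$ or $-\tau$ acts on the $x_i$ as $\iota$ or $\iota\tau$, where
$$\iota:x_i\mapsto a/x_i\qquad(i=1,2,3)$$
for a single constant $a$.

\begin{thm}
The problem is affirmative for all these groups.
\end{thm}

\begin{proof}
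(1) Let $M=\Z[C_3]$, so that $G\subset S_3\times\langle\iota\rangle$. Consider the units of $E[\alpha]/(\alpha^2+a)$ modulo $E^\times$. They form a group of exponent 2. Writing $x$ for the class of $x+\alpha$, its law is
$$x*x'=\frac{xx'+a}{x+x'},\qquad x*0=\frac ax .$$
Put $z=x_1*x_2*x_3$ and $\xi_i=z*x_i$. Then $E=K(z,\xi_1,\xi_2,\xi_3)$. The group $S_3$ fixes $z$ and permutes the $\xi_i$, while $\iota$ fixes the $\xi_i$ and sends $z$ to $a/z$.

The relation $\xi_1*\xi_2=\xi_3$ reads $q=t^2+a$ in the notation of (\ref{beta}). So $\beta'=\beta+tv$ satisfies $\wp\beta'=1+av^2+tv$. Solving for $t$ gives $E^{\langle\rho\rangle}=K(v,z,\beta')$, and Lemma \ref{basic}(1) applies.

(2) Let $M=\Z[\omega]\oplus\Z$. Both summands are $G$-stable. Thus $E=D(z)$, where $D=K(x_1,x_2,x_3)$ and $x_1x_2x_3=b\in K^\times$. By Theorem \ref{easy} we may assume that $G$ is faithful on $\Z[\omega]$, and that some $g\in G$ sends $z$ to $c/z$.

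Let $H$ be the subgroup of index 2 which multiplies $z$ by constants. As $|H|$ divides 6, these constants are cube roots of unity. By Hilbert's Theorem 90, some $hz$ with $h\in D^\times$ is $H$-invariant. Then so is $g(h)/z$, and hence so is
$$z'=\frac{z\,g(h)}{h}=z^3\cdot\frac{g(h)}z\cdot\frac1{hz}.$$
Since $g^2$ fixes $z$ and $hz$, we have $gz'=c/z'$. Replacing $z$ by $z'$, we may assume that $H$ fixes $z$.

Apply (\ref{Y}) to the $x_i$. Following Masuda \cite{Masuda} and \cite[\S3]{HKY}, put
$$u=\frac{Y'+b}{e_1^2+e_2},\qquad v=\frac{Y+b}{e_1^2+e_2},\qquad n=u^2+uv+v^2 .$$
By (\ref{Y}),
$$u+v=\frac{e_1e_2+b}{e_1^2+e_2},\qquad n=\frac{e_2^2+be_1}{e_1^2+e_2}.$$
Therefore $(u+v)e_1+e_2=n$ and $ne_1+(u+v)e_2=b$. This linear system has determinant $uv\ne0$, so $D^{\langle\rho\rangle}=K(u,v)=K(p,s)$, where
$$p=\frac u{u+v},\qquad s=\frac1{u+v}.$$
Now $\tau$ fixes $s$ and adds 1 to $p$. Lemma \ref{basic}(1) settles the case where $G$ acts on $D$ as $\langle\rho,\tau\rangle$.

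Otherwise $G$ contains $\iota$ or $\iota\tau$, which forces $b^2=a^3$. Multiplying the $x_i$ by $a/b$ makes $a=b=1$. Then $\iota\tau$ exchanges $e_1,e_2$ and fixes $Y,Y'$, so it sends $(u,v)$ to $(u/n,v/n)$. Thus it fixes $p$ and sends $s$ to $P/s$, where $P=p^2+p+1$.

Let $(k,w)$ and $(l,w')$ be the elements (\ref{uw}) for $s\mapsto P/s$ and $z\mapsto c/z$. Then $K(p,s,z)$ is Galois of degree 8 over $K(P,k,l)$, with
$$\wp p=P+1,\qquad\wp w=Pk^2,\qquad\wp w'=cl^2 .$$
There are three possibilities for $G/\langle\rho\rangle$.

If it is $\langle\iota\tau\rangle$, it acts monomially on $s,z$ over $K(p)$, and Hajja's theorem applies.

If it has order 4, then $E^G=K(P,k,l,\theta)$ with $\theta=w'+ip+jw$ for some nonzero $(i,j)\in\F_2^2$. The equation $\wp\theta=cl^2+i+(i+jk^2)P$ gives $E^G=K(k,l,\theta)$.

If it is $\langle\iota\rangle$, then $E^G=K(P,k,l,\theta_1,\theta_2)$ with $\theta_1=p+w'$ and $\theta_2=p+w$. Put $k'=k+1$. Eliminating $P=\wp\theta_1+1+cl^2$ leaves
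$$\theta_2^2+\theta_2+1=(k'\theta_1)^2+(k'\theta_1)k'+k'^2+c(k'l)^2 .$$
This is a quadric in $\theta_2,k',k'\theta_1,k'l$ with the smooth point $(0,1,0,0)$. Lemma \ref{basic}(2) applies.
\end{proof}

All 73 groups have now been treated, and Theorem \ref{main} follows.

\section{The negative fields in characteristic 2}\label{s2}

By a monomial change of variables, a negative field $S(a_1,a_2,a_3)$ depends only on $A$. We denote it by $S(A)$.

\begin{thm}\label{iso2}
For negative fields $S(A)$ and $S(A')$ the following are equivalent.
\begin{enumerate}
\item[(a)] They are $K$-isomorphic.
\item[(b)] They are stably $K$-isomorphic.
\item[(c)] There are $d_1,d_2,d_3$ and $b_1,b_2,b_3$ in $K^\times$, representing bases of $A$ and $A'$, such that $[d_1u^2,d_j)=[b_1u^2,b_j)$ over $K(u)$ for $j=2,3$.
\end{enumerate}
If $[L:K]=8$, they are equivalent to $A=A'$.
\end{thm}

\begin{proof}
Over $K(u_1)$, the field $S(d_1,d_2,d_3)$ is the function field of the product of the conics of $[d_1u_1^2,d_2)$ and $[d_1u_1^2,d_3)$. So (c) implies (a), and (a) implies (b).

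Assume (b), and let $\cF$ be a common purely transcendental extension. Order the $a_j$ as in the ramification test. Put $\chi=a_1u_1^2$, and let $\chi'\in\cF$ be the corresponding element for $A'$. It defines a rational field $\Omega=K(x',s')$, with an involution $\sigma'$ whose fixed field is $\cF$. The test gives $\chi\sim\chi_0+k$ in $\Omega$, where $\chi_0$ is $0$ or $a_1\psi_1(\phi)^2$. Its last assertion gives $[\chi_0,a_j)=0$. Hence $[k,a_j)=0$ over $\Omega$, and so over $K$.

\emph{Case 1: $\chi_0=0$ or $\phi\in\cF$.} This is automatic if $[L:K]=8$. In $\cF$ we have $\chi+\chi_0+k\sim0$ or $\chi+\chi_0+k\sim\chi'$. Lemma \ref{gen}(2) excludes the first. So $[\chi',a_j)=0$ over $\cF$, and Lemma \ref{gen}(1) gives $A\subset A'$. Thus $A=A'$.

\emph{Case 2: $\phi\notin\cF$.} No ramified prime is a hyperplane, and $\chi$ is $\sigma'$-invariant. So $\sigma'$ permutes the ramified primes, viewed in $K[x'^{\pm1},s']$. After dehomogenizing, $\sigma'\Phi=\gamma\mu\Phi$ with $\gamma\in K'^\times$ and $\mu$ a monic monomial. Here $\gamma\notin K$, since $\phi$ is not invariant.

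We may therefore take $b=\gamma^2$ in the test, and then $\sigma'\phi=b/\phi$. By Lemma \ref{gen}(1), $b$ is a nontrivial element of $A'$. Put $u=\phi/(\phi^2+b)\in\cF$ and $w=b/(\phi^2+b)$. Then $\sigma'w=w+1$ and $\wp w=bu^2$, so $\chi'\sim bu^2$ in $\cF$.

Write $\psi_j(\phi)=k_jw+l_ju$ with $k_j,l_j\in K$. Applying $1+\sigma'$ to $\chi\sim a_j\psi_j(\phi)^2+k$ shows that $a_jk_j^2=\wp\nu_j$ for some $\nu_j\in K$. It follows that
$$a_j\psi_j(\phi)^2=(\nu_jb+a_jl_j^2)u^2+\wp(\nu_jw).$$
The three left sides are equivalent in $K(\phi)$. Also $cu^2\sim0$ in $K(u)$, with $c\in K$, only if $c=0$. So the three coefficients of $u^2$ differ by $0$ or $b$. Replacing some $\nu_j$ by $\nu_j+1$, we arrange that they have a common value $d$ and that $\chi\sim du^2+k$ in $\cF$. By Lemma \ref{gen}(2), $d\ne0$.

By (\ref{symb}), over $K(u)$ we have
$$[du^2,a_j)=[\nu_jbu^2,a_j)=[bu^2,c_j).$$
Here $c_j=\nu_j+1$ if $k_j\ne0$, because then $a_j=\nu_j(\nu_j+1)$ modulo squares. If $k_j=0$, then $\nu_j\in\{0,1\}$ and $c_j=a_j^{\nu_j}$. The left side splits over $\cF$, so $c_j\in A'$. Therefore
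$$\{[du^2,c)\mid c\in A\}\subset\{[bu^2,c)\mid c\in A'\}.$$
By Lemma \ref{gen}(1) with $n=1$, the group on the right has order 4. The group on the left has order 4 if $d$ is a nontrivial element of $A$, and order 8 otherwise. So $d$ is such an element and the groups are equal. This gives (c) with $d_1=d$ and $b_1=b$.
\end{proof}

Condition (c) can hold with $A\ne A'$. Over $\F_2(s,t)$ take
$$(d_j)=\Big(\frac{st(s+1)}{s+t},\,s,\,t\Big),\qquad(b_j)=\Big(\frac{s(s+1)(t+1)}{s+t},\,s+1,\,t+1\Big).$$
Then $b_1/b_2=d_1/d_2+1$ and $b_1/b_3=d_1/d_3$. So (c) follows from (\ref{symb}), although $t\notin A'$.

\section{The negative fields in other characteristics}\label{s0}

Now let $\ch K\ne2$. Constants are read modulo squares unless stated otherwise. Besides $S(a,b,c)$, the following fields occur in \cite{Y}.
\begin{itemize}
\item $R(a,b,c)$ is the function field of $z_0^2=(z_1^2-a)(z_2^2-b)(z_3^2-c)$.
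\item $R_1(a,b,c)$ is the fixed field of $(x,y,z)\mapsto(-x,-y,f/z)$, where $f=c(x^2-a)(y^2-b)$.
\item $C(c)$, for $c\in K^\times$ itself, is the fixed field of $x_1\mapsto x_2\mapsto x_3\mapsto c/(x_1x_2x_3)$.
\item $W(a,b,c)$ is the fixed field of $\sigma_1=(-x_1,b/x_2,c/x_3)$ and $\sigma_2=(a/x_1,-x_2,-c/x_3)$.
\end{itemize}
To $W(a,b,c)$ we attach the matrix
$$\delta=\begin{pmatrix}bc&-c&-b\\ c&-ac&-a\\ b&a&ab\end{pmatrix}.$$
Two matrices are \emph{equivalent} if they differ by row and column permutations and possibly a transposition.

We quote the following facts from \cite{Y}, with section numbers as in the arXiv version.
\begin{enumerate}
\item[(Y1)] By the changes of variables in \cite[\S\S4--12]{Y}, each negative field for the eight groups is isomorphic to a field $S$, $R$, $R_1$, $C$ or $W$. No such negative field is stably rational; see also \cite[\S1.2]{Hoshi}.
\item[(Y2)] $S(a,b,c)$ is rational if and only if $a,b,c$ are dependent. $R(a,b,c)$ is rational if and only if one of $a,b,c,ab,ac,bc$ is 1. Moreover $R(a,b,c)\simeq R(a,ab,ac)$.
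\item[(Y3)] $C(c)$ is rational if and only if $-1$ or $c$ is a square, or $-4c$ is a fourth power. If $-c$ is a square, it is a field $R$.
\item[(Y4)] $W(a,b,c)$ is negative if no entry of $\delta$ is 1. If some entry is 1, it is a field $R$, which is rational if and only if a second entry is 1. (Combine the list in \cite[\S8]{Y} with (Y2).)
\end{enumerate}

We first show that $R_1$ gives nothing new. A related birational map, from forms of the Segre cubic to toric threefolds, is used in \cite{HTZ}.

\begin{lem}\label{R1}
$R_1(a,b,c)\simeq S(a,b,c)$.
\end{lem}

\begin{proof}
The field $R_1(a,b,c)$ is generated by $t=x^2/a$, $X=(z+f/z)/2$, $Y=(z-f/z)/(2x)$ and $Z=ay/x$. They satisfy
\begin{equation}\label{quad}
X^2-atY^2+ct(1-t)Z^2-abc(1-t)=0 .
\end{equation}

For $S(a_1,a_2,a_3)$, put $p_i=(x_i^2+a_i)/(x_i^2-a_i)$ and $q_i=2x_i/(x_i^2-a_i)$. Then $p_i^2-a_iq_i^2=1$, and $\sigma$ changes all their signs. So $S$ is the function field of
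$$p_1^2-a_1q_1^2=p_2^2-a_2q_2^2=p_3^2-a_3q_3^2$$
in $\mathbb P^5$. In the chart $p_1-p_3=1$, put $t=p_1-p_2$. The equations become $p_1+p_3=a_1q_1^2-a_3q_3^2$ and $t(p_1+p_2)=a_1q_1^2-a_2q_2^2$. Eliminating the $p_i$ gives
$$a_2q_2^2-ta_3q_3^2+t(1-t)-(1-t)a_1q_1^2=0 .$$
For $(a_1,a_2,a_3)=(ab,c,ac)$, multiplication by $c$ shows that this equation and (\ref{quad}) define isomorphic projective quadrics over $K(t)$. Finally $S(ab,c,ac)\simeq S(a,b,c)$.
\end{proof}

\begin{lem}\label{W}
Fields $W$ with equivalent matrices $\delta$ are isomorphic.
\end{lem}

\begin{proof}
Let $m$ be a $3\times3$ matrix with entries in $K^\times$. Let $W_m$ be the quotient of the hypersurface $\det(m_{ij}X_{ij}^2)=0$ in $\mathbb G_m^9$ by the torus which scales rows and columns.

The locus where two columns of $(m_{ij}X_{ij}^2)$ are proportional has codimension 2 in $\mathbb G_m^9$. Elsewhere on the hypersurface, the kernel is spanned by a vector with no zero coordinate. A column scaling turns this vector into $(1,1,1)$, and it is unique up to signs and a common factor. Hence $W_m$ is birational to the product of the three conics $\sum_jm_{ij}X_{ij}^2=0$, divided by the sign changes of the columns.

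Take
$$m=\begin{pmatrix}a&1&-1\\1&b&-1\\1&-1&c\end{pmatrix},\qquad
(X_{ij})=\begin{pmatrix}2x_1&x_1^2-a&x_1^2+a\\x_2^2-b&2x_2&x_2^2+b\\x_3^2-c&x_3^2+c&2x_3\end{pmatrix}.$$
The rows parametrize the conics, and up to row scaling $\sigma_j$ changes the sign of the $j$-th column. So $K(W_m)=W(a,b,c)$. Moreover $\delta_{ij}$ is the product of the four entries of $m$ outside row $i$ and column $j$.

In general $W_m$ is unchanged when an entry of $m$ is multiplied by a square, or a row or column by a constant. Making the last row and column consist of ones, we see that $W_m$ depends only on these nine products. Permutations and transposition clearly preserve it.
\end{proof}

\begin{thm}\label{iso0}
Every negative field for the eight groups of \cite{Y} is isomorphic to a field in the table below. Two fields in the table are stably isomorphic if and only if they are isomorphic, if and only if they have the same type and the same invariant.
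\begin{center}\upshape\small
\begin{tabular}{l|l|l}
type & condition & invariant\\ \hline
$S(a,b,c)$ & $a,b,c$ independent & the group $\langle a,b,c\rangle$\\
$R(a,b,c)$ & $1\notin\{a,b,c,ab,ac,bc\}$ & the set $\{a,b,c,ab,ac,bc\}$\\
$C(c)$ & $1\notin\{-1,c,-c\}$ & the group $\langle c\rangle\subset K^\times/K^{\times4}$\\
$W(a,b,c)$ & no entry of $\delta$ is 1 & $\delta$ up to equivalence
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
The first assertion follows from (Y1)--(Y4) and Lemma \ref{R1}.

(1) \emph{Equal invariants give isomorphic fields.} For $S$ and $C$ use monomial changes of variables, and for $W$ use Lemma \ref{W}. For $R$ with $abc=1$, the invariant is $\{a,b,c\}$. For $abc\ne1$, it determines $\langle a,b,c\rangle$ and $abc$. The unordered bases with this product are $\{a,b,c\}$, $\{a,ab,ac\}$, $\{b,ab,bc\}$ and $\{c,ac,bc\}$, so (Y2) applies.

(2) \emph{The shape of $\delta$.} Let $v_1,v_2,v_3$ be the nonzero vectors of $\F_2^2$. All row and column products of $\delta$ are 1, so $v_iv_j^{T}\mapsto\delta_{ij}$ defines a homomorphism $M_2(\F_2)\to K^\times/K^{\times2}$. The 72 equivalences act as the full orthogonal group of the determinant.

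If this homomorphism is injective, the set of nine entries determines its image and the quadratic form on the image. So it determines $\delta$ up to equivalence.

Otherwise the kernel contains an invertible matrix. After an equivalence this matrix is $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which equals $v_iv_j^T+v_jv_i^T$ for all $i\ne j$. Then $\delta$ is symmetric, with distinct off-diagonal entries $d_1,d_2,d_3$ and diagonal entries $d_2d_3,d_1d_3,d_1d_2$.

(3) \emph{The type is a stable invariant.} Let $\mathcal D(F)$ be the set of square classes $d\ne1$ such that $F(\sqrt d)$ is stably rational over $K(\sqrt d)$. It is a stable invariant, and (Y1)--(Y4) compute it as follows.
\begin{itemize}
\item For $S$ it consists of the seven nontrivial elements of $\langle a,b,c\rangle$.
\item For $R$ it is $\{a,b,c,ab,ac,bc\}$, which has six elements, or three with product 1.
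\item For $C$ it is $\{-1,c\}$, because $T^4+4c$ is irreducible.
\item For $W$ it is the set of repeated entries of $\delta$, namely $\emptyset$ or $\{d_1,d_2,d_3\}$.
\end{itemize}

This separates the types, except for $R(a,b,ab)$ and $W$ with $\mathcal D=\{a,b,ab\}$. For these put $K_2=K(\sqrt a,\sqrt b)$ and $\mathfrak G=\mathrm{Gal}(K_2/K)$. In \cite[\S3 and \S8]{Y}, each of the two fields, extended to $K_2$, is presented as the fraction field of a $\mathfrak G$-stable localized polynomial ring. The lattices $N_R$ and $N_W$ of units modulo $K_2^\times$ are shown there to have $H^1=0$ for all subgroups of $\mathfrak G$, and
$$\hat H^{-1}(\mathfrak G,N_R)\simeq\Z/2\Z,\qquad\hat H^{-1}(\mathfrak G,N_W)\simeq(\Z/2\Z)^2 .$$

Suppose the fields were stably isomorphic. After adjoining variables, the two rings would have a common $\mathfrak G$-stable localization. Its lattice of units would be an extension of a permutation lattice by $N_R$, and also of one by $N_W$. Both extensions split because $H^1$ vanishes. Permutation lattices have $\hat H^{-1}=0$, so this is a contradiction.

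(4) \emph{The invariants are stable invariants.} For $S$, for $R$, and for $W$ in the symmetric case, $\mathcal D$ determines the invariant. For the other fields $W$, a class $d\ne1$ is an entry of $\delta$ exactly when $F(\sqrt d)$ has type $R$ over $K(\sqrt d)$. By (3) and (2), this determines $\delta$.

Finally let $C(c)$ and $C(c')$ be stably isomorphic. Comparing $\mathcal D$ gives $c'=ck^2$ with $k\in K^\times$. Let $K_4=K(\vartheta)$ with $\vartheta^4=-4c$. Its only quadratic subfield is $K(\sqrt{-c})$, since the norm $4c$ of $\vartheta^2$ is not a square. So $-1$ and $c'$ are not squares in $K_4$.

Now $C(c)$ becomes rational over $K_4$, and hence so does $C(c')$. By (Y3), $-4c'\in K_4^{\times4}$. So $k$ or $-k$ is a square in $K_4$, which means $k\in\pm\{1,c\}K^{\times2}$. Therefore $c'\in cK^{\times4}\cup c^3K^{\times4}$.
\end{proof}

By Theorem \ref{main}, (Y1) and the theorem of \cite{HKY} recalled in the introduction, a field as in Theorem \ref{class} is either rational or not stably rational. The non-rational ones are covered by Theorems \ref{iso2} and \ref{iso0}. This proves Theorem \ref{class}.

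\end{document}
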